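\documentclass[a4paper,amsfonts,amssymb,amsmath,reprint]{revtex4-2}
\usepackage{booktabs}
\newcommand{\eup}{\mathrm{e}}
\newcommand{\iup}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Optimal continuous-wave pumping of a Raman frequency shifter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hydrogen-filled hollow-core fiber driven by continuous-wave lasers can shift the frequency of single photons regardless of their arrival time. We determine theoretically the highest efficiency of such a device, including pump depletion. Complete conversion in a fiber of length $L$ requires $g_\text{p}RL\ge\pi^2$, where $g_\text{p}$ is the Raman gain coefficient of the probe and $R$ is the rate at which the pumps create vibrational quanta. This holds for any pump waveform or geometry, and the constant cannot be improved. We also find the exact optimum for pumps that pass the fiber once. For a design recently projected to reach 70\%, we obtain 21\%. Dividing the same 23\,W differently, in a longer fiber of the same type, gives 81\% against a limit of 85\%. More power and lower loss lead beyond 99\%.
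\end{abstract}

\maketitle

\section{Introduction}

The nodes of a quantum network rarely emit at wavelengths suited to long-distance transmission, so their photons have to be shifted in frequency \cite{Kimble,Zaske}. Molecular gases offer a broadband alternative to nonlinear crystals. Two pump fields drive a vibrational coherence, and a weak probe scatters from it \cite{Harris}.

The highest efficiencies in hydrogen-filled hollow-core fiber (HCF) rely on pulsed pumps. Tyumenev \textit{et al.} reached about 70\% \cite{Tyumenev}, and Mena \textit{et al.} recently measured almost 90\% in terms of probe depletion \cite{MenaExp}. Simulations that omit probe loss predict up to 99.2\%, provided that a 0.1-ns probe is timed to the coherence left by a microjoule pulse \cite{MenaRecipe}.

Continuous-wave (CW) pumps need no such timing. They have been used in high-finesse cavities \cite{Yavuz,Gold} and in HCF \cite{Hamer2024,Hamer}. Hamer \textit{et al.} \cite{Hamer} converted 914\,nm to 1474\,nm by coherent Stokes Raman scattering, with an efficiency of 0.27\%. From the quadratic growth with length, they projected 70\% for a 21-m fiber pumped with 8\,W at 942\,nm and 15\,W at 1550\,nm.

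Here, we replace this projection with optimal designs and matching upper bounds. We show that pump depletion restricts the projected design to 26\% at any length, and that the remedy is to weaken the 1550-nm field. We then derive the exact optimum over all power splittings, detuning profiles and phase profiles for a single pass of the pumps. Finally, we prove a limit for all pumping schemes and construct a CW scheme that approaches it. The work is theoretical, and its parameters are taken from Ref.~\cite{Hamer}.

Some of our tools are known. The depleted pump solution is textbook material \cite{Shen}. Equations~(\ref{eq:res}) and (\ref{eq:r1}) have counterparts in the readout of holograms written by coupled beams \cite{Kukhtarev,Hong}. Power balance has been used to bound linear absorption and scattering \cite{Miller} and Raman scattering in photonic structures \cite{Amaolo}. To our knowledge, the optimum (\ref{eq:opt}), the limit (\ref{eq:bound}) and its attainment (\ref{eq:asym}) are new.

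\section{Model setup}

Pump~1 (942\,nm), pump~2 (1550\,nm), the probe (914\,nm) and the signal (1474\,nm) have amplitudes $a_1,a_2,b_\text{p},b_\text{s}$, whose squared moduli are photon fluxes. We write $N_j=|a_j|^2$. The coherence $Q$ of the $Q_1(1)$ line is normalized so that $|Q|^2$ counts vibrational quanta per unit length. In retarded time $t$, the standard Raman equations \cite{Raymer} read
\begin{subequations}\label{eq:model}
\begin{align}
\partial_tQ&=-\tfrac{\Gamma}{2}(1-\iup\delta)Q+\mu a_1a_2^*,\label{eq:Q}\\
\partial_za_1&=-\tfrac{\alpha}{2}a_1-\mu Qa_2,\\
\partial_za_2&=-\tfrac{\alpha}{2}a_2+\mu Q^*a_1,\\
\partial_zb_\text{p}&=-\tfrac{\alpha}{2}b_\text{p}-r\mu Q\,\eup^{-\iup\varphi}b_\text{s},\\
\partial_zb_\text{s}&=-\tfrac{\alpha}{2}b_\text{s}+r\mu Q^*\eup^{\iup\varphi}b_\text{p}.
\end{align}
\end{subequations}
Here $\Gamma$ is the full linewidth, $\delta$ is the detuning of the pump beat in half-widths, and $\alpha$ is the power attenuation. The phase is $\varphi(z)=\int_0^z\Delta\beta\,\dd z'$, with $\Delta\beta=-\beta_1+\beta_2+\beta_\text{p}-\beta_\text{s}$.

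The steady-state gain coefficients per unit photon flux are $g=4\mu^2/\Gamma$ for the pump pair and $g_\text{p}=r^2g$ for the probe pair. If the Raman polarizability and the mode area are independent of wavelength, then
\begin{equation}
r=\sqrt{\lambda_1\lambda_2/(\lambda_\text{p}\lambda_\text{s})}=1.041 .
\end{equation}

The model assumes one polarization, one Lorentzian line, weak molecular excitation, and a probe that passes the fiber once without affecting $Q$. It neglects group-velocity walk-off, the nonresonant Kerr effect and further, phase-mismatched sidebands. The probe equations then describe a lossy beam splitter, so they also apply to single photons \cite{Gonzalez}.

\section{Frequency Conversion}

We define $\eta=|b_\text{s}(L)/b_\text{p}(0)|^2$ for $b_\text{s}(0)=0$, and write $T=\eup^{-\alpha L}$. The rescaled amplitudes $\hat b=\eup^{\alpha z/2}b/b_\text{p}(0)$ satisfy $|\hat b_\text{p}|^2+|\hat b_\text{s}|^2=1$. Hence $\partial_z|\hat b_\text{s}|\le r\mu|Q|(1-|\hat b_\text{s}|^2)^{1/2}$, which integrates to
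\begin{equation}\label{eq:angle}
\eta\le TF(\theta^2),\qquad \theta=r\mu\int_0^L|Q|\,\dd z,
\end{equation}
where $F(y)=\sin^2\min(\sqrt y,\pi/2)$. If $\arg Q-\varphi$ is constant along the fiber, the evolution is a rotation about a fixed axis, and $\eta=T\sin^2\theta$.

For CW pumps, $Q=2\mu a_1a_2^*/[\Gamma(1-\iup\delta)]$, and the total pump flux is $N=N_1+N_2=N_0\eup^{-\alpha z}$. We use the coordinate $s=g\int_0^zN\,\dd z'$, whose final value is
\begin{equation}\label{eq:S}
S=G(1-T),\qquad G=gN_0/\alpha .
\end{equation}
Without loss, $S=gN_0L$. Let $a_1=\sqrt N\cos\psi\,\eup^{\iup\phi_1}$, $a_2=\sqrt N\sin\psi\,\eup^{\iup\phi_2}$ and $D=1+\delta^2$. Then Eqs.~(\ref{eq:model}) give
\begin{equation}\label{eq:pump}
\begin{gathered}
\frac{\dd\psi}{\dd s}=\frac{\sin2\psi}{4D},\\
\frac{\dd\phi_1}{\dd s}=-\frac{\delta\sin^2\psi}{2D},\qquad
\frac{\dd\phi_2}{\dd s}=-\frac{\delta\cos^2\psi}{2D}.
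\end{gathered}
\end{equation}
Since $\mu|Q|\,\dd z=\sin2\psi\,\dd s/(4\sqrt D)$, we have
\begin{equation}\label{eq:thS}
\theta=r\int_{\psi_0}^{\psi_L}\!\sqrt D\,\dd\psi,\qquad
S=\int_{\psi_0}^{\psi_L}\!\frac{4D}{\sin2\psi}\,\dd\psi,
\end{equation}
where $\psi_0$ and $\psi_L$ are the input and output values. These relations remain valid if $\delta$ depends on $z$.

\subsection{Efficiency}

\subsubsection{Resonant pumps}

For $\delta=0$ and $\Delta\beta=0$, the phase of $Q$ is constant, and
\begin{equation}\label{eq:res}
\begin{gathered}
\eta=T\sin^2[r(\psi_L-\psi_0)],\\
\tan\psi_L=\eup^{S/2}\tan\psi_0 .
\end{gathered}
\end{equation}
For small $S$ and $\alpha L$, this reduces to the quadratic law
\begin{equation}
\eta=\tfrac14r^2\gamma^2(\lambda_2/\lambda_1)P_1P_2L^2,
\end{equation}
with pump powers $P_j$ and $\gamma=g/\hbar\omega_1$. Ref.~\cite{Hamer} measured the prefactor of $P_1P_2L^2$ as $4.4(6)\times10^{-5}\,\mathrm{W^{-2}m^{-2}}$. Taking this as the line-center value gives $\gamma=9.9(7)\times10^{-3}\,\mathrm{W^{-1}m^{-1}}$.

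The quadratic law cannot persist, because $\psi_L<\pi/2$. For resonant pumps with any length and any phase mismatch, Eqs.~(\ref{eq:angle}) and (\ref{eq:thS}) yield
\begin{equation}\label{eq:ceil}
\eta\le F\!\left(r^2\arctan^2\!\sqrt{N_1(0)/N_2(0)}\right).
\end{equation}
The powers of 8\,W and 15\,W correspond to $N_1/N_2=0.324$, so $\eta\le26.3\%$. This number is independent of $\gamma$, of $\alpha$, and of an incoupling efficiency common to both pumps. The strong 1550-nm field empties pump~1, and the coherence vanishes before the probe is converted.

\subsubsection{Optimum for a single pass of the pumps}

We now fix $S$ and allow any power splitting $\psi_0$ and any profiles $\delta(z)$ and $\varphi(z)$. For a parameter $0<m<2$, define
\[
\psi_a=\tfrac12\arcsin\min(m,1),\qquad\psi_b=\tfrac12\arcsin(m/2).
\]
The largest possible angle $\theta_{\max}(S)$ is given by
\begin{subequations}\label{eq:opt}
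\begin{align}
S&=\frac{4\cos2\psi_a}{m^2}+4\ln\frac{\tan\psi_a}{\tan\psi_b},\\
\theta_{\max}&=r\left[\frac{\cos2\psi_a}{m}+2(\psi_a-\psi_b)\right].
\end{align}
\end{subequations}
As $m$ runs from 2 to 0, $S$ covers all positive values.

To prove this, we combine the two integrals in Eq.~(\ref{eq:thS}):
\begin{equation}\label{eq:lagr}
\frac\theta r-\frac{mS}{8}=\int_{\psi_0}^{\psi_L}\left(\sqrt D-\frac{mD}{2\sin2\psi}\right)\dd\psi .
\end{equation}
Among all $D\ge1$, the integrand is largest for
\begin{equation}\label{eq:profile}
\sqrt D=\max(1,\,m^{-1}\sin2\psi).
\end{equation}
This largest value is positive exactly where $\sin2\psi>m/2$. The integral is therefore maximized by the profile (\ref{eq:profile}), with $\psi_0=\psi_b$ and $\psi_L=\pi/2-\psi_b$. Inserting this choice into Eq.~(\ref{eq:thS}) gives Eqs.~(\ref{eq:opt}). Any other design with the same $S$ has no larger left-hand side in Eq.~(\ref{eq:lagr}), and thus no larger $\theta$.

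Choosing $\varphi=\arg Q$ gives equality in Eq.~(\ref{eq:angle}) for $\theta\le\pi/2$. Once $\theta_{\max}$ reaches $\pi/2$, additional length only adds loss. With $T=1-S/G$, the exact optimum at a given total pump flux is thus
\begin{equation}\label{eq:single}
\eta_\text{single}=\max_{0<S<G}\,(1-S/G)\,F\big(\theta_{\max}^2(S)\big).
\end{equation}

For $m\ge1$, that is for $S\le4\ln(2+\sqrt3)=5.27$, the optimal profile is $\delta=0$. In this range, a uniform resonant fiber with $N_2(0)/N_1(0)=\eup^{-S/2}$ cannot be outperformed. For larger $S$, it pays to detune the middle of the fiber. At $r=1$, the angle $\pi/2$ is reached for $m=0.639$ and $S=10.68$.

\subsubsection{Uniform detuning}\label{sec:uniform}

Graded profiles are difficult to fabricate. We next show that a constant detuning with $\Delta\beta=0$ already allows complete conversion, $\eta=T$, for every $r>0$. Resonant pumps cannot achieve this for $r\le1$.

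Let $u=S/(4D)$ and choose $\tan\psi_0=\eup^{-u}$. By Eq.~(\ref{eq:pump}), $\xi=\ln\tan\psi$ grows linearly in $s$ from $-u$ to $u$, and $\dd(\phi_1-\phi_2)/\dd\xi=-\delta\tanh\xi$. After absorbing a constant phase into $\hat b_\text{s}$, we obtain
\begin{equation}\label{eq:AE}
\begin{gathered}
\frac{\dd\hat b}{\dd\xi}=K\hat b,\qquad K=\begin{pmatrix}0&-k\\k^*&0\end{pmatrix},\\
k=\tfrac12r\sqrt D\,(\cosh\xi)^{-1-\iup\delta}.
\end{gathered}
\end{equation}
The depleting pumps thus generate a chirped pulse of the Allen--Eberly form \cite{Allen}.

Let $U$ be the unitary propagator from $-u$ to $u$. Since $K$ is even in $\xi$ and $\sigma_zK\sigma_z=-K$, we have $U^{-1}=\sigma_zU\sigma_z$. The unconverted amplitude $U_{11}$ is therefore real.

Now let $\delta\to\infty$ with $v=\delta u$ bounded. On $|\xi|\le u$, we have $\delta\ln\cosh\xi\le v^2/(2\delta)$, so $k/\delta\to r/2$ uniformly. It follows that
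\begin{equation}\label{eq:limit}
U_{11}\to\cos(rv),
\end{equation}
uniformly for bounded $v$. For every sufficiently large $\delta$, the real continuous function $U_{11}(v)$ therefore changes sign. It has a zero $v_\delta$, with $v_\delta\to\pi/(2r)$, at which conversion is complete.

For $r=1$, no limit is needed. The vectors $(a_1,a_2)$ and $(-a_2^*,a_1^*)$ both solve the probe equations. Expanding the input $(1,0)$ in them, with $\phi_1(0)=\phi_2(0)=0$, gives
\begin{equation}\label{eq:r1}
\hat b_\text{p}(L)=\cos\psi_0\cos\psi_L\,\eup^{\iup\phi_1}+\sin\psi_0\sin\psi_L\,\eup^{-\iup\phi_2},
\end{equation}
where $\phi_1+\phi_2=-\delta S/(2D)$ at the output. This amplitude vanishes exactly when $\psi_0+\psi_L=\pi/2$ and $\delta S/(2D)$ is an odd multiple of $\pi$. The smallest such $S$ is $4\pi$, obtained for
\begin{equation}\label{eq:4pi}
\delta=\pm1,\qquad N_2(0)/N_1(0)=\eup^{-\pi}.
\end{equation}

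For other values of $r$, the generator is only rescaled, so the propagator changes in norm by at most $|r-1|\sqrt D(\psi_L-\psi_0)$. For the design (\ref{eq:4pi}), this equals $1.64\,|r-1|$. At $r=1.041$, it follows that $\eta>0.995\,T$.

\subsection{Losses}

The designs above consume pump photons even in a perfectly transparent fiber. We first show that this cost is unavoidable, and then add transmission loss, phase errors and parasitic scattering.

\subsubsection{Vibrational damping}

Replace $\mu a_1a_2^*$ in Eq.~(\ref{eq:Q}) by an arbitrary drive $f(z,t)$. This covers pulsed, modulated, recirculated and side-injected pumps. If the pumps occupy other spatial modes, $Q$ is the part of the vibration that couples probe and signal, and the remainder only adds dissipation. With $W=\int_0^L|Q|^2\dd z$, we have
\begin{equation}\label{eq:balance}
\dot W+\Gamma W=2\,\mathrm{Re}\int_0^LQ^*f\,\dd z .
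\end{equation}
The right-hand side is the net rate at which the pumps create quanta in this vibration. Let $R$ be the total creation rate, averaged over long times. For bounded $W$, Eq.~(\ref{eq:balance}) gives $\Gamma\langle W\rangle\le R$.

The Cauchy--Schwarz inequality, applied to Eq.~(\ref{eq:angle}), shows that at every time
\begin{equation}\label{eq:CS}
\theta^2\le r^2\mu^2LW=\tfrac14g_\text{p}L\,\Gamma W .
\end{equation}
The derivative $F'(y)=\sin(2\sqrt y)/(2\sqrt y)$ decreases from 1 to 0 on $[0,\pi^2/4]$, and $F'$ vanishes beyond this interval. Thus $F$ is concave and nondecreasing. For photons whose arrival time is uncorrelated with the pumps, Jensen's inequality yields
\begin{equation}\label{eq:bound}
\boxed{\;\eta\le\eup^{-\alpha L}\,F\!\left(\tfrac14g_\text{p}RL\right).\;}
\end{equation}
In particular, complete conversion requires $g_\text{p}RL\ge\pi^2$.

As long as the 1550-nm light undergoes no further Stokes scattering, each quantum costs one photon of pump~1. Then $R\le N_\text{in}$, where $N_\text{in}$ is the mean pump-1 flux supplied to the apparatus. Neither pulsing nor pump cavities can evade Eq.~(\ref{eq:bound}).

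Synchronized operation, as in Refs.~\cite{Tyumenev,MenaExp,MenaRecipe}, is constrained in the same way. Complete conversion throughout a time window $\tau$ needs $\Gamma W\ge\pi^2/(g_\text{p}L)$ during that window. Integrating Eq.~(\ref{eq:balance}) up to its end shows that the pulse must create at least $\pi^2(\tau+\Gamma^{-1})/(g_\text{p}L)$ quanta.

To see that Eq.~(\ref{eq:bound}) is sharp, we take the design of Sec.~\ref{sec:uniform} and return the transmitted pump~1 to the input through lossless optics. Two mutually coherent beams can be merged without loss on a beam splitter of suitable reflectivity. This ring therefore has a stationary state with
\begin{equation}\label{eq:ring}
\begin{split}
N_\text{in}&=N_0(\cos^2\psi_0-T\sin^2\psi_0)\\
&=N_0\left[\tanh u+(1-T)\sin^2\psi_0\right].
\end{split}
\end{equation}
For $T$ close to one, pump~2 is amplified by the fiber, and its input can be tapped from the output.

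At $\alpha=0$, Eq.~(\ref{eq:ring}) gives
\begin{equation}
g_\text{p}N_\text{in}L=4r^2Du\tanh u\;\to\;4r^2v^2\qquad(\delta\to\infty),
\end{equation}
while $\eta\to\sin^2(rv)$ by Eq.~(\ref{eq:limit}). In a transparent fiber, every point of the bound is thus approached. Moderate detunings already come close. For $r=1$ and $\delta=2$, Eq.~(\ref{eq:r1}) gives complete conversion at $g_\text{p}N_\text{in}L=5\pi\tanh(\pi/4)=10.30$, less than 5\% above $\pi^2$.

\subsubsection{Transmission loss}

Let $G_\text{p}=g_\text{p}N_\text{in}/\alpha$. We substitute $\alpha L=4\theta^2/G_\text{p}$ in Eq.~(\ref{eq:bound}) and maximize over the length. No pumping scheme can then exceed
\begin{equation}\label{eq:lim}
\eta_\text{lim}=\max_{0\le\theta\le\pi/2}\eup^{-4\theta^2/G_\text{p}}\sin^2\theta .
\end{equation}
The maximum lies at $\cot\theta=4\theta/G_\text{p}$, so $\eta_\text{lim}=1-\pi^2/G_\text{p}+O(G_\text{p}^{-2})$.

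The ring attains this leading term. Fix a large $\delta$ and the value of $S$ that belongs to the zero $v_\delta$, so that $\eta=T$. Equations~(\ref{eq:S}) and (\ref{eq:ring}) give
\begin{equation}
1-\eta=\frac{r^2S\tanh u}{G_\text{p}-r^2S\sin^2\psi_0}.
\end{equation}
The numerator tends to $\pi^2$ as $\delta\to\infty$. We take $G_\text{p}\to\infty$ first and $\delta\to\infty$ second. The supremum $\eta_\text{opt}$ over all schemes therefore obeys
\begin{equation}\label{eq:asym}
\lim_{G_\text{p}\to\infty}G_\text{p}\,(1-\eta_\text{opt})=\pi^2 .
\end{equation}

Table~\ref{tab} lists designs that need neither a ring nor detuning. They follow from Eq.~(\ref{eq:res}) with $G=\gamma(P_1+P_2\lambda_2/\lambda_1)/\alpha$, where $P_j$ are the coupled powers. We adopt the attenuation of 15.9\,dB/km and the 83\% incoupling assumed in Ref.~\cite{Hamer}. The uncertainty of $\gamma$ amounts to less than three percentage points in the efficiencies.

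\begin{table}[htpb]
\caption{Resonant, phase-matched designs and the limit (\ref{eq:lim}) for the same pump-1 power. Powers are given before incoupling. Efficiencies refer to a probe photon inside the fiber and include its propagation loss; probe incoupling would multiply them by 0.83. The attenuation in rows E and F is illustrative.}
\label{tab}
\begin{tabular}{lcccccccc}
\toprule
&$P_1$&$P_2$&Loss&$L$&$S$&$\theta$&$\eta$&$\eta_\text{lim}$\\
&(W)&(W)&(dB/km)&(m)&&&(\%)&(\%)\\
\midrule
A&8&15&15.9&21&5.45&0.500&21.3&65.7\\
B&8&0.3&15.9&100&5.86&1.162&58.4&65.7\\
C&22.8&0.2&15.9&48&8.40&1.381&80.9&84.7\\
D&100&0.3&15.9&13&10.52&1.485&94.7&96.1\\
E&23&0.04&1&62&11.71&1.524&98.4&98.9\\
F&100&0.06&1&16&13.18&1.557&99.6&99.7\\
\bottomrule
\end{tabular}
\end{table}

Row A is the design projected to give 70\%. Its limit shows that no rearrangement of the pumps would reach that value with 8\,W in this fiber. Row B uses the same lasers, with pump~2 attenuated fiftyfold and a longer fiber, and almost triples the efficiency.

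Row C has the same total power as row A and reaches 80.9\%. At its total flux, Eq.~(\ref{eq:single}) gives 82.3\%. Graded profiles could thus add about 1.4 percentage points, and any other pumping scheme less than four.

\subsubsection{Bends and other phase errors}

Bending shifts the phase-matching pressure \cite{Hamer}. Together with variations of core size and temperature, it contributes to $\varphi(z)$. Such errors leave our upper bounds intact, but they reduce the efficiency of a given design.

Consider resonant pumps with $\theta\le\pi/2$, and let $\varphi$ stay within $\epsilon\le\pi/2$ of a constant, which we may set to zero. The generator of $\hat b$ is $r\mu Q(-\iup\sigma_y\cos\varphi+\iup\sigma_x\sin\varphi)$, with $Q\ge0$. Its first term alone produces a real rotation by an angle between $\theta\cos\epsilon$ and $\theta$. In the Dyson series for the second term, order $n$ is $\iup^n$ times a real matrix of norm at most $(\theta\sin\epsilon)^n/n!$. Only even orders contribute to $\mathrm{Re}\,\hat b_\text{s}$, so
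\begin{equation}
\sqrt{\eta/T}\ge\sin(\theta\cos\epsilon)+1-\cosh(\theta\sin\epsilon).
\end{equation}
For row C, $\epsilon=0.2$\,rad guarantees $\eta>73\%$.

This sufficient condition is demanding. In the capillary model \cite{Marcatili}, a core of radius $\rho=23\,\mu$m contributes
\begin{equation}
|\Delta\beta_\text{wg}|=\frac{j_{0,1}^2}{4\pi\rho^2}\,|\lambda_2-\lambda_1-\lambda_\text{s}+\lambda_\text{p}|\approx42\,\mathrm{rad/m},
\end{equation}
which the gas has to cancel. A uniform error of $2\times10^{-4}$ in this cancellation uses up the tolerance. Row C also deposits about 7\,W as heat, so the fiber temperature must be controlled. Moving pump~1 closer to the probe frequency reduces $\Delta\beta_\text{wg}$ proportionally. It also brings $r$ closer to one, where the design (\ref{eq:4pi}) is exact.

\subsubsection{Parasitic Raman processes}

The integrated gain provided by resonant pump~1 is $\int_0^LgN_1\,\dd z=2\ln(\sin\psi_L/\sin\psi_0)$. It stays below 7 throughout Table~\ref{tab}, whereas growth from noise to the pump level requires an exponent above 20. Unseeded waves of equal or lower gain, such as backward Stokes light, therefore take no appreciable power.

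The spontaneous lines at 1468.6\,nm and 1469.3\,nm identified in Ref.~\cite{Hamer} remain present. They grow with the length-integrated pump powers and still require a narrow filter at the output.

\section{Conclusion}

We have determined the efficiency limit of a Raman frequency shifter with CW pumps and shown how to approach it. For equal coupling of the two pairs and low loss, complete conversion needs a gain exponent of $4\pi$ in a uniform phase-matched fiber, and of 10.68 with optimal profiles. With recirculation, the requirement approaches $\pi^2$. No pumping scheme needs less.

For the parameters of Ref.~\cite{Hamer}, the route to near-unity efficiency is a strong short-wavelength pump and a weak Stokes seed. At the same total power, this raises the predicted efficiency from 21\% to 81\%, without synchronization to the photon source.

These values have not been measured, and phase matching over tens of meters is the main practical obstacle. The underlying depletion can be tested in the existing 1.85-m setup. According to Eq.~(\ref{eq:res}), tuning the 12.6-W pump at 1550\,nm onto resonance should lower the transmitted 942-nm power by about 30\%.

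\medskip
Data Availability Statement - No experiments or simulations were performed. The calculated values follow from the formulas above.

\end{document}
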